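\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Def}[equation]{Definition}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\Ux}{{\underline{x}}}
\newcommand{\eps}{\varepsilon}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{The lowest common denominator of\\
orbit length generating functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pink proved that the elements of the discrete iterated monodromy group of a
postcritically finite quadratic polynomial have rational orbit length
generating functions, and he determined their lowest common denominator.
We give a short self-contained proof for all the groups that he considered.
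A single induction on words covers both the periodic and the pre-periodic case.
Its key step is a conjugation that erases a generator from a word, which we
obtain from the fact that a finite tree has a leaf.
\end{abstract}


\section{Introduction}

An automorphism $w$ of the infinite rooted binary tree $T$ permutes each level
of~$T$, in orbits whose lengths are powers of~$2$. If $o_{m,n}(w)$ counts the
orbits of length $2^m$ on level~$n$, the \emph{orbit length generating
function} of $w$ is
$$\Phi_w\ =\ \sum_{n\ge m\ge0}o_{m,n}(w)X^mY^n.$$

Bartholdi and Nekrashevych \cite{BN} defined groups $\Gamma_\Ux$ of
automorphisms of~$T$, depending on integers $r>s\ge0$ and a binary tuple
$\Ux=(x_2,\ldots,x_r)$. Up to conjugacy, these include the iterated monodromy
groups of all postcritically finite quadratic polynomials over~$\BC$. The main
result of Pink \cite{Pink} says that the $\Phi_w$ for all $w\in\Gamma_\Ux$ are
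rational with lowest common denominator $(1-2Y)\prod_\ell D_{\Ux,\ell}$, where
the factors are read off from finitely many explicit rational
functions~$\Psi_J$. It consists of \cite[Thm.\;4.45]{Pink} for the periodic
case $s=0$ and \cite[Thm.\;5.50]{Pink} for the pre-periodic case $s>0$.
We prove both, for all $r$, $s$ and~$\Ux$, as Theorem~\ref{Main}.

\medskip
The only earlier proof that we know of is the original one. It shows that the
recursion relations for $\Phi_w$ lead from $w$ to only finitely many group
elements, reduces to the elements that lead back to themselves, and classifies
these up to conjugacy. The two cases are done separately. To find out which
classes occur in the periodic case, it then follows the shapes of minimal words
through a whole period \cite[\S\S4.5--4.6]{Pink}. A finiteness property close
to that of the first step was proved for all bounded automorphisms by
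Bondarenko, Bondarenko, Sidki and Zapata \cite{BBSZ}, but it concerns one
element at a time and does not yield a common denominator.

\medskip
Our proof needs no finiteness theorem, no classification of conjugacy classes,
and no analysis of minimal words. The new ingredient is an identity in the
periodic case: conjugating each generator $b_{j-1}$ by $b_r^{x_j}$, for
$2\le j\le r$, has the same effect as conjugating all of them by one
automorphism of~$T$ (Proposition~\ref{Untwist}). In the one situation where the
recursion relations neither simplify a word nor imitate the recursion
for~$\Psi_J$, this identity lets us erase the letter $b_r$ at once. The theorem
then follows by an induction that looks at only one step of the recursion at a
time (Section~\ref{Both}).

\medskip
Section~\ref{Gen} recalls the setting of \cite{Pink}, in a notation that covers
both cases. Our three measures of a word are naive versions of the length, the
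type and the signs used there, and realizing $\Psi_J$ by a product of distinct
generators is also Pink's idea. The trees of Section~\ref{Periodic} are modeled
on abstract Hubbard trees \cite{BKS}, on the classical fact that the critical
value is an endpoint of a Hubbard tree, and on the lifting of trees
in~\cite{BLMW}. The two sides of an edge obey the same recursion as the sets
$I_i^x$ of \cite[\S4.5]{Pink}, and the existence of a leaf takes the place of
the combinatorial lemmas on those sets. No result from any of these sources is
assumed.

\medskip
The evaluation of the factors $D_{\Ux,\ell}$ for special tuples in \cite{Pink}
is a separate calculation, which we do not repeat. Nor do we address the
problems posed there of finding a closed formula for every~$\Ux$ and of passing
from polynomials to rational maps.


\section{General definitions}\label{Gen}

\subsection{Notation}

The vertices of $T$ are the finite strings of digits $0$ and~$1$, and $W$
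denotes its automorphism group. For $u_0,u_1\in W$ the element $(u_0,u_1)\in W$
sends the string $\eps t$ to $\eps\,u_\eps(t)$, and we call $u_\eps$ its
\emph{entry in position~$\eps$}. The involution $\sigma\in W$ changes the first
digit. Every element of $W$ is uniquely of the form $(u_0,u_1)\,\sigma^\mu$
with $\mu\in\{0,1\}$, and $\sigma\,(u_0,u_1)=(u_1,u_0)\,\sigma$. We abbreviate
$\langle u,v\rangle_0:=(u,v)$ and $\langle u,v\rangle_1:=(v,u)$.

Put $R:=\BZ[X,Y]$. A \emph{common denominator} of a set of power series is a
non-zero $P\in R$ whose product with each of them lies in~$R$. If there is one,
then by unique factorization there is a \emph{lowest} one, which divides all
others and is unique up to sign. For the empty set it is~$1$.

\subsection{Orbit length generating functions}

Apart from the root, the orbits of $(u,v)$ are those of $u$ and of~$v$, moved
down by one level. An orbit of $(u,v)\,\sigma$ other than the root alternates
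between the two halves of~$T$. Since $((u,v)\,\sigma)^2=(uv,vu)$, it
corresponds to an orbit of $uv$ of half the length. Therefore
$$\Phi_{(u,v)}=1+Y\Phi_u+Y\Phi_v,\qquad \Phi_{(u,v)\,\sigma}=1+XY\Phi_{uv}.$$
The coefficient of $Y^n$ in $\Phi_w$ is a polynomial in $X$ with value $2^n$
at $X=2$. We can thus define $\Psi_w\in\BZ[X][[Y]]$ by
\begin{equation}\label{PhiPsi}
(1-2Y)\,\Phi_w\ =\ 1+(X-2)\,\Psi_w.
\end{equation}
This series is invariant under conjugation in $W$ and vanishes for $w=1$, and
the above relations become
\begin{equation}\label{Rec}
\Psi_{(u,v)}=Y\Psi_u+Y\Psi_v,\qquad \Psi_{(u,v)\,\sigma}=Y+XY\Psi_{uv}.
\end{equation}

\subsection{The iterated monodromy groups}

{}From now on $r>s\ge0$ and $\Ux=(x_2,\ldots,x_r)\in\{0,1\}^{r-1}$ are fixed.
The group $\Gamma_\Ux\subset W$ is generated by the elements $b_1,\ldots,b_r$
determined by
\begin{equation}\label{Gens}
\left\{\begin{array}{ll}
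b_i=\langle b_{i-1},1\rangle_{x_i} & \text{for } i\ne1,s+1,\\[3pt]
b_1=(1,b_r)\,\sigma & \text{if } s=0,\\[3pt]
b_1=\sigma \ \text{ and }\ b_{s+1}=\langle b_r,b_s\rangle_{x_{s+1}}
  & \text{if } s>0.
\end{array}\right.
\end{equation}
Let $\pi$ be the permutation of $\{1,\ldots,r\}$ with $\pi(i)=i-1$ for
$i\ne1,s+1$, with $\pi(s+1)=r$, and with $\pi(1)=s$ if $s>0$. Its cycle through
$1$ is $\{1,\ldots,c\}$, where $c:=r$ if $s=0$ and $c:=s$ otherwise. We write
the order of $\pi$ as~$cq$. By (\ref{Rec}) and induction on $i$ we have
\begin{equation}\label{Light}
b_i^2=1\quad\text{and}\quad\Psi_{b_i}=Y^i\qquad\text{for }1\le i\le s.
\end{equation}

\subsection{Some rational functions}

\begin{Def}\label{Adm}
A subset $J\subset\{1,\ldots,r\}$ is \emph{admissible} if for every $n\ge0$
\begin{enumerate}
\item[(a)] either $\pi^n(J)$ contains both $1$ and $s+1$,
\item[(b)] or $1\notin\pi^n(J)$ and $i\mapsto x_i$ is constant on $\pi^n(J)$.
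\end{enumerate}
\end{Def}

For any subset $J$, let $\ell_m$ count the $n$ with $0\le n<m$ and
$1\in\pi^n(J)$, and put
$$\Psi_J\ :=\sum_{\substack{m\ge0\\ 1\in\pi^m(J)}}X^{\ell_m}Y^{m+1}
\ +\sum_{\substack{m\ge0\\ 1\notin\pi^m(J)\ni s+1}}X^{\ell_m}Y^{m+s+1}.$$
For $s>0$ these are the conditions and the series of \cite[\S5]{Pink}. For
$s=0$ they are those of \cite[\S4]{Pink}: then (a) just says that
$1\in\pi^n(J)$, the second sum is empty, and for $J=\{i_1<\ldots<i_k\}$ the
first sum is $(1-X^kY^r)^{-1}\sum_jX^{j-1}Y^{i_j}$.

Splitting off the term $m=0$ gives
\begin{equation}\label{RecJ}
\Psi_J=A_J+B_J\Psi_{\pi(J)},\quad\text{where}\quad
(A_J,B_J):=\begin{cases}
(Y,\,XY) & \text{if } 1\in J,\\
(Y^{s+1},\,Y) & \text{if } 1\notin J\ni s+1,\\
(0,\,Y) & \text{otherwise.}
\end{cases}
\end{equation}
Put $\ell(J):=|J\cap\{1,\ldots,c\}|$. Applying (\ref{RecJ}) $cq$ times shows
that $(1-X^{\ell(J)q}Y^{cq})\Psi_J\in R$. So for $0\le\ell\le c$ we can define
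$D_{\Ux,\ell}$ as \emph{the lowest common denominator of the $\Psi_J$ for all
admissible $J$ with $\ell(J)=\ell$}, and
\begin{equation}\label{Divides}
D_{\Ux,\ell}\quad\text{divides}\quad 1-X^{\ell q}Y^{cq}.
\end{equation}
In particular we can choose its sign so that $D_{\Ux,\ell}\equiv1\bmod Y$.


\section{A conjugation in the periodic case}\label{Periodic}

In this section we assume that $s=0$.

\subsection{Some trees}

A \emph{marked tree} is a finite tree $G$ with $r$ oriented edges, numbered
$1,\ldots,r$. Removing the edge $i$ cuts $G$ into two components. For $j\ne i$
we set $G(i,j):=0$ if the edge $j$ lies in the component where the edge $i$
starts, and $G(i,j):=1$ otherwise.

The \emph{lift} $G'$ of $G$ is the following marked tree. Take two copies
of~$G$, indexed by $\eps\in\{0,1\}$. In copy $\eps$ contract the edge $1$ and
all edges $j\ge2$ with $x_j\ne\eps$, and let $p_\eps$ be the vertex to which
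the edge $1$ collapses. Join the two resulting trees by a new edge from $p_0$
to~$p_1$, numbered~$1$. Each number now occurs exactly once. Finally, change
each number $j$ to~$\pi(j)$.

The new edge separates the two copies, so
\begin{equation}\label{Side1}
G'(r,j-1)=x_j\qquad\text{for }2\le j\le r.
\end{equation}
Contractions do not move a surviving edge from one side of another surviving
edge to the other side. Moreover, everything outside copy $x_i$ is attached to
that copy at the place of the old edge~$1$. Hence for $i\ge2$ and $j\ne i$
\begin{equation}\label{Side2}
G'(i-1,\pi(j))=\begin{cases}
G(i,j) & \text{if $j\ge2$ and $x_j=x_i$,}\\
G(i,1) & \text{otherwise.}
\end{cases}
\end{equation}

\subsection{The conjugation}

Call the edge $i$ of a marked tree $G$ \emph{good} if there exists $g\in W$
such that $b_i^{G(i,j)}g$ commutes with $b_j$ for every $j\ne i$.

\begin{Lem}\label{Good}
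If $i\ge2$ and the edge $i-1$ of $G'$ is good, then the edge $i$ of $G$ is good.
\end{Lem}

\begin{proof}
Let $g'\in W$ be as in the definition for the edge $i-1$ of~$G'$. Put
$a:=G(i,1)$ and $h:=b_{i-1}^a\,g'$ and $g:=b_i^{-a}\,(h,h)$. Then for every
$j\ne i$ we have
$$b_i^{G(i,j)}g\ =\
\bigl\langle\, b_{i-1}^{G(i,j)}g',\ b_{i-1}^{G(i,1)}g'\,\bigr\rangle_{x_i}.$$
If $j\ge2$, the entry in position $x_j$ is $b_{i-1}^{G'(i-1,j-1)}g'$
by~(\ref{Side2}), so it commutes with $b_{j-1}$. Thus the pair commutes with
$b_j=\langle b_{j-1},1\rangle_{x_j}$. If $j=1$, the pair is $(h,h)$, and
$h=b_{i-1}^{G'(i-1,r)}g'$ by~(\ref{Side2}), so $h$ commutes with~$b_r$. Thus
the pair commutes with $b_1=(1,b_r)\,\sigma$.
\end{proof}

\begin{Prop}\label{Untwist}
There exists $g\in W$ such that
$$b_r^{-x_j}\,b_{j-1}\,b_r^{x_j}\ =\ g\,b_{j-1}\,g^{-1}
\qquad\text{for all }2\le j\le r.$$
\end{Prop}

\begin{proof}
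Start with any marked tree $G_0$ and set $G_{n+1}:=G_n'$. Let $i$ be an edge of
$G_r$ that is incident to a leaf. Then $G_r(i,j)$ has the same value $a$ for
all $j\ne i$, and the element $b_i^{-a}$ shows that this edge is good. By $r-i$
applications of Lemma~\ref{Good}, the edge $r$ of $G_i$ is good. As $i\ge1$,
the tree $G_i$ is a lift. So by (\ref{Side1}) there exists $g\in W$ such that
$b_r^{x_j}g$ commutes with $b_{j-1}$ for all $2\le j\le r$, which is the
assertion.
\end{proof}


\section{Iterated monodromy groups: Both cases together}\label{Both}

Now $s\ge0$ is arbitrary again.

\subsection{Words}

A \emph{word} is a finite sequence of formal letters $b_i^{\pm1}$, in which no
cancellation is performed. We use the same symbol for the element of
$\Gamma_\Ux$ that it represents. Both $b_i$ and $b_i^{-1}$ have
\emph{index}~$i$. To a word $w$ we attach
\begin{itemize}
\item the number $\|w\|$ of its letters of index $>s$,
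\item the set $I_w$ of indices that occur in it,
\item the set $J_w\subset I_w$ of indices that occur an odd number of times.
\end{itemize}
Its \emph{complexity} is the triple $(\|w\|,|I_w|,|J_w|)$. These triples are
well-ordered lexicographically.

Substitute (\ref{Gens}) for each letter of~$w$, where
$b_1^{-1}=(b_r^{-1},1)\,\sigma$ if $s=0$, and move all factors $\sigma$ to the
right. This gives words $w_0$ and $w_1$ with $w=(w_0,w_1)\,\sigma^\mu$, where
$\mu=1$ if $1\in J_w$ and $\mu=0$ otherwise. A letter of $w$ with $p$ letters
of index $1$ to its left contributes as follows, the subscripts of $w$ being
read modulo~$2$:
\begin{enumerate}
\item[(E1)] For $i\ge2$, the letter $b_i^{\pm1}$ contributes
  $b_{\pi(i)}^{\pm1}$ to $w_{x_i+p}$.
\item[(E2)] If $s=0$, the letter $b_1$ contributes $b_r$ to $w_{1+p}$, and
  $b_1^{-1}$ contributes $b_r^{-1}$ to $w_p$.
\item[(E3)] If $s>0$, the letter $b_1^{\pm1}$ contributes nothing, and
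  $b_{s+1}^{\pm1}$ contributes an \emph{extra letter} $b_s^{\pm1}$ to the entry
  that does not receive its $b_r^{\pm1}$.
\end{enumerate}
Since $\pi$ preserves $\{s+1,\ldots,r\}$, we have $\|w_0\|+\|w_1\|=\|w\|$.

\begin{Lem}\label{Odd}
If $1\in J_w$, the word $v:=w_0w_1$ satisfies
$$\Psi_w=Y+XY\Psi_v,\qquad \|v\|=\|w\|,\qquad
I_v\subset\pi(I_w),\qquad J_v\subset\pi(J_w).$$
If $s+1\in J_w$, both inclusions are equalities. Otherwise the second one is
strict.
\end{Lem}

\begin{proof}
The first formula is (\ref{Rec}). For $i\ge2$ the index $\pi(i)$ occurs in $v$
as often as $i$ does in~$w$, and $\pi(1)$ occurs in $v$ as often as $s+1$ does
in~$w$. Since $1\in J_w\subset I_w$, the rest follows.
\end{proof}

\subsection{Regular words}

\begin{Def}\label{Reg}
A word $w$ is \emph{regular} if
\begin{enumerate}
\item[(a)] either $J_w$ contains both $1$ and $s+1$,
\item[(b)] or $1\notin I_w$ and $i\mapsto x_i$ is constant on $I_w$.
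\end{enumerate}
\end{Def}

\begin{Lem}\label{Step}
To every regular word $w$ one can assign a word $w'$ with
$$\Psi_w=A_{J_w}+B_{J_w}\Psi_{w'},\qquad \|w'\|=\|w\|,\qquad
I_{w'}=\pi(I_w),\qquad J_{w'}=\pi(J_w).$$
\end{Lem}

\begin{proof}
In case (a) this is Lemma~\ref{Odd}. In case (b) let $w'$ arise from $w$ by
applying $\pi$ to all indices. By (E1) and (E3) one entry of $w=(w_0,w_1)$
is~$w'$, and the other consists of one letter $b_s^{\pm1}$ for each letter of
index $s+1$ in~$w$. (For $s=0$ there is no such letter.) By (\ref{Light}) the
series $\Psi$ of this other entry is $Y^s$ if $s+1\in J_w$, and $0$ otherwise.
Now apply~(\ref{Rec}).
\end{proof}

Set $w^{(0)}:=w$, and $w^{(n+1)}:=(w^{(n)})'$ as long as $w^{(n)}$ is regular.
We call $w$ \emph{stable} if this process never stops.

\begin{Lem}\label{Stable}
If $w$ is stable, then $J_w$ is admissible and $\Psi_w=\Psi_{J_w}$. Every
admissible set is equal to $J_w$ for some stable word~$w$.
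\end{Lem}

\begin{proof}
If $w$ is stable, then $\pi^n(J_w)=J_{w^{(n)}}\subset I_{w^{(n)}}$ for all~$n$,
so the regularity of all $w^{(n)}$ makes $J_w$ admissible. By (\ref{RecJ}) and
Lemma~\ref{Step} we have
$$\Psi_w-\Psi_{J_w}\ =\ B_{J_w}\cdot(\Psi_{w'}-\Psi_{J_{w'}}).$$
Here $Y$ divides $B_{J_w}$, and $w'$ is again stable. Hence the left hand side
is divisible by every power of $Y$ and vanishes.

Conversely, let $J$ be admissible and let $w$ be the product of the $b_j$ for
$j\in J$, in any order. A word $v$ with $I_v=J_v=\pi^n(J)$ is regular by
Definition~\ref{Adm}, and then $I_{v'}=J_{v'}=\pi^{n+1}(J)$. Since $I_w=J_w=J$,
it follows that $w$ is stable.
\end{proof}

\subsection{Irregular words}

\begin{Lem}\label{Reduce}
If $w$ is not regular, then $\Psi_w$ is an $R$-linear combination of $1$ and of
series $\Psi_v$ for words $v$ of smaller complexity.
\end{Lem}

\begin{proof}
If $1\in J_w$, then $s+1\notin J_w$, and Lemma~\ref{Odd} applies. So let
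$1\notin J_w$, in which case $\Psi_w=Y\Psi_{w_0}+Y\Psi_{w_1}$. We show that
each $w_\eps$ is conjugate in $W$ to a word of smaller complexity than~$w$.
This is clear unless $\|w_\eps\|=\|w\|$, which we now assume. Then $w_\eps$
receives all contributions of index $>s$, and hence none of the extra letters
in~(E3). In particular $I_{w_\eps}\subset\pi(I_w)$.

If $1\notin I_w$, then $x_i\ne\eps$ for some $i\in I_w$, because $w$ is not
regular, and $\pi(i)\notin I_{w_\eps}$ by~(E1). If $1\in I_w$ and $s>0$, then
$\pi(1)\notin I_{w_\eps}$ by~(E3). In both cases $|I_{w_\eps}|<|I_w|$, so
$w_\eps$ itself has smaller complexity.

There remains the case $1\in I_w$ and $s=0$. Here every letter $t_k$ of
$w=t_1\cdots t_m$ contributes one letter $u_k$ to $w_\eps=u_1\cdots u_m$. Let
$e_k\in\{0,1\}$ be congruent modulo $2$ to $\eps$ plus the number of letters of
index $1$ among $t_1,\ldots,t_k$. As $1\notin J_w$, we have $e_0=e_m=\eps$.
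Since $u_k$ goes to $w_\eps$, the rules (E1) and (E2) determine $e_{k-1}$
and~$e_k$. With $g$ from Proposition~\ref{Untwist} we obtain:
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|}
\hline
t_k & u_k & (e_{k-1},e_k) & b_r^{-e_{k-1}}\,u_k\,b_r^{e_k}\\
\hline
b_1 & b_r & (1,0) & 1\\
b_1^{-1} & b_r^{-1} & (0,1) & 1\\
b_j^{\pm1}\ \ (j\ge2) & b_{j-1}^{\pm1} & (x_j,x_j) & g\,u_k\,g^{-1}\\
\hline
\end{array}$$
The product of the last column over $k=1,\ldots,m$ telescopes and gives
$b_r^{-\eps}\,w_\eps\,b_r^{\eps}=g\,v\,g^{-1}$, where $v$ arises from $w_\eps$
by erasing all letters of index~$r$. There is at least one such letter, because
$1\in I_w$. Thus $\|v\|<\|w\|$.
\end{proof}

\subsection{Denominators}

\begin{Prop}\label{Module}
The $R$-module $M$ generated by $1$ and the $\Psi_J$ for all admissible $J$ is
equal to the $R$-module generated by $1$ and the $\Psi_w$ for all
$w\in\Gamma_\Ux$.
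\end{Prop}

\begin{proof}
By Lemma~\ref{Stable} each of these $\Psi_J$ is some~$\Psi_w$. Conversely, we
prove that $\Psi_w\in M$ for every word~$w$, by induction on its complexity.
If $w$ is stable, this is Lemma~\ref{Stable}. Otherwise some $w^{(n)}$ is
defined and not regular. By Lemma~\ref{Step} it has the same complexity as~$w$,
and $\Psi_w\in R+R\,\Psi_{w^{(n)}}$. Lemma~\ref{Reduce} and the induction
hypothesis show that $\Psi_{w^{(n)}}\in M$.
\end{proof}

\begin{Thm}[Pink]\label{Main}
For all $r>s\ge0$ and all $\Ux$, the series $\Phi_w$ is rational for every
$w\in\Gamma_\Ux$, and the lowest common denominator of all these series is
$$D_\Ux\ =\ (1-2Y)\prod_{0\le\ell\le c}D_{\Ux,\ell}\ \in\ 1+Y\BZ[X,Y].$$
\end{Thm}

For $s>0$ the product runs over $0\le\ell\le s$. For $s=0$ we have
$\ell(J)=|J|$, and $D_{\Ux,0}=1$ because $\Psi_\varnothing=0$, so the product
may be taken over $1\le\ell\le r$. These are the two formulas of~\cite{Pink}.
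By (\ref{Divides}), an explicit common denominator is
$(1-2Y)\prod_{\ell}(1-X^{\ell q}Y^{cq})$.

\begin{proof}
Put $D:=\prod_\ell D_{\Ux,\ell}$. Every divisor of $D$ is congruent to $\pm1$
modulo~$Y$. Hence $D$ is coprime to $Y$ and to every non-zero element
of~$\BZ[X]$. For $\ell\ne\ell'$, a common divisor of $D_{\Ux,\ell}$ and
$D_{\Ux,\ell'}$ divides $(X^{\ell q}-X^{\ell'q})\,Y^{cq}$ by (\ref{Divides})
and is therefore~$\pm1$. So $D$ is the lowest common denominator of the
$\Psi_J$ for all admissible~$J$, and by Proposition~\ref{Module} also that of
the $\Psi_w$ for all $w\in\Gamma_\Ux$.

By (\ref{PhiPsi}) it follows that $(1-2Y)D$ is a common denominator of
the~$\Phi_w$. Conversely, since $\Phi_1=1/(1-2Y)$, any common denominator has
the form $(1-2Y)Q$ with $Q\in R$. Then (\ref{PhiPsi}) shows that $(X-2)Q$ is a
common denominator of the $\Psi_w$, and hence a multiple of~$D$. As $D$ is
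coprime to $X-2$, it divides~$Q$.
\end{proof}


\end{document}
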